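\documentclass{article}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\Z}{\mathbf{Z}}
\newcommand{\R}{\mathbf{R}}
\renewcommand{\P}{\mathrm{P}}
\newcommand{\E}{\mathrm{E}}
\renewcommand{\d}{\mathrm{d}}
\renewcommand{\Re}{\mathrm{Re}\,}
\newcommand{\1}{\mathbf{1}}
\newcommand{\sL}{\mathcal{L}}
\newcommand{\sP}{\mathcal{P}}
\newcommand{\sF}{\mathcal{F}}
\newcommand{\sG}{\mathcal{G}}
\newcommand{\sI}{\mathcal{I}}
\newcommand{\sE}{\mathcal{E}}
\newcommand{\lip}{\mathrm{Lip}}
\newcommand{\lgam}{\underline{\gamma}}

\newtheorem{stat}{Statement}[section]
\newtheorem{proposition}[stat]{Proposition}
\newtheorem{corollary}[stat]{Corollary}
\newtheorem{theorem}[stat]{Theorem}
\newtheorem{lemma}[stat]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[stat]{Remark}
\newtheorem{example}[stat]{Example}
\numberwithin{equation}{section}

\begin{document}

\title{\bf Exact Liapounov exponents for nonlinear parabolic
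stochastic partial differential equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $u$ solve $\partial_t u=\sL u+\sigma(u)\dot w$, where $\sL$
generates a L\'evy process on $\R$, $\sigma$ is Lipschitz, and $\dot w$
is space-time white noise. We show that the behavior of $\sigma$ at
infinity decides the growth rate of every moment of real order $p>1$.
Under a nondegeneracy condition on the initial data, that rate lies
between the rates of two parabolic Anderson models, whose coupling
constants are the lower and upper limits of $|\sigma(z)/z|$ as
$|z|\to\infty$. Neither bound can be improved. In particular, when
$|\sigma(z)/z|\to\lambda$, the Liapounov exponents exist and are those
of the linear equation with coupling $\lambda$.

For $\sL=\kappa\partial_{xx}$ and $\lambda>0$ this gives the value
$p(p^2-1)\lambda^4/(48\kappa)$ for every bounded initial function that
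is not confined between two zeros of $\sigma$. In the remaining case the
solution is bounded.

\vskip.2cm\noindent{\it Keywords:} Stochastic heat equation, L\'evy
processes, Liapounov exponents, intermittency, moment comparison.

\noindent{\it AMS subject classification:} Primary: 60H15;
Secondary: 60F10, 82B44.
\end{abstract}

\section{Introduction}

Fix a Lipschitz function $\sigma:\R\to\R$, a bounded measurable function
$u_0:\R\to\R$, and a space-time white noise $\dot w$ on $\R_+\times\R$.
This paper concerns the mild solution of
\begin{equation}\label{heat}\left|\begin{split}
 &\partial_t u(t,x)=(\sL u)(t,x)+\sigma(u(t,x))\dot w(t,x),\\
 &u(0,x)=u_0(x).
\end{split}\right.\end{equation}
The operator $\sL$ generates a L\'evy process $X$ with
$\E\exp(i\xi X_t)=\exp(-t\Psi(\xi))$. Our only standing hypothesis on
$X$ is that
\begin{equation}\label{Ups}
 \Upsilon(\beta):=\frac1{2\pi}\int_{-\infty}^\infty
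 \frac{\d\xi}{\beta+2\Re\Psi(\xi)}<\infty\qquad(\beta>0).
\end{equation}
Foondun and Khoshnevisan \cite{FK} proved that \eqref{heat} then has a
unique solution, with finite moments of all orders. For a fixed $x\in\R$,
the lower and upper \emph{Liapounov exponents} of $u$ are
\[
 \lgam(p):=\liminf_{t\to\infty}\frac1t\ln\E(|u(t,x)|^p),\qquad
 \bar\gamma(p):=\limsup_{t\to\infty}\frac1t\ln\E(|u(t,x)|^p).
\]
Our aim is to compute them.

Put $\Upsilon^{-1}(t):=\sup\{\beta>0:\Upsilon(\beta)>t\}$, with
$\sup\varnothing:=0$, and let $\bar X$ be the difference of two
independent copies of $X$. For nonnegative $u_0$, Theorems 2.1, 2.7 and
2.10 of \cite{FK} assert the following.
\begin{enumerate}
\item[(a)] For even $p\ge2$,
 $\bar\gamma(p)\le\frac p2\Upsilon^{-1}((z_p\lip_\sigma)^{-2})$. Here
 $\lip_\sigma$ is the Lipschitz constant of $\sigma$, and $z_p$ is the
 largest zero of the Hermite polynomial $\mathit{He}_p$.
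\item[(b)] If $\inf u_0>0$ and $q_0:=\inf_{z\ne0}|\sigma(z)/z|>0$, then
 $\bar\gamma(2)\ge\Upsilon^{-1}(q_0^{-2})$.
\item[(c)] If $\bar X$ is recurrent,
 $\liminf_{|z|\to\infty}|\sigma(z)/z|>0$, and $\inf u_0$ is large enough,
 then $\bar\gamma(2)>0$.
\end{enumerate}

Much more is now known about the \emph{parabolic Anderson model}
$\sigma(z)=\lambda z$; see \cite{BC,CM} for background. For the Laplacian,
X.~Chen \cite{XChen} found the exponents of integer order. Das and Tsai
\cite{DT} found those of real order for Dirac initial data, and Ghosal
and Lin \cite{GL} treated general data. Baudoin, Chen, Chen and
Kj{\ae}rsgaard \cite{BCCK} recently proved that the exponents of the
linear equation exist on spaces with sub-Gaussian heat kernels.

For nonlinear $\sigma$, the best bounds that we know of come from the
moment comparison theorems of Joseph, Khoshnevisan and Mueller
\cite{JKM} and of L.~Chen and Kim \cite{CK}, which descend from work of
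Cox, Fleischmann and Greven \cite{CFG}. When $\sigma(0)=0$ and $u_0\ge0$,
these place $u$ between the Anderson models with couplings
$\inf_{z>0}|\sigma(z)/z|$ and $\sup_{z>0}|\sigma(z)/z|$. The two couplings
agree only in the linear case; see the discussion in Kim and Yi
\cite[\S1]{KY}. To our knowledge, no positive exponent of \eqref{heat}
has been computed except where the problem reduces to a linear one, as it
does when $\sigma^2$ is quadratic \cite{CD}. Sublinear coefficients are
studied by L.~Chen and Xia \cite{CX}.

We prove that all of these global constants can be replaced by
\begin{equation}\label{qQ}
 q:=\liminf_{|z|\to\infty}\left|\frac{\sigma(z)}z\right|
 \qquad\text{and}\qquad
 Q:=\limsup_{|z|\to\infty}\left|\frac{\sigma(z)}z\right|.
\end{equation}
This holds for every real $p>1$ and every generator that satisfies
\eqref{Ups}. The solution may change sign, and the initial data need not
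be large. When $q=Q$ our bounds coincide.

The lower bound is the harder one. The function $\sigma$ may be small, or
zero, on a long interval, and then no Anderson model lies below $u$. We
proceed in three steps. First, we rotate the noise so that a conditional
expectation of $u$ solves the linear equation up to a bounded error in
the noise coefficient. Second, we show that the linear equation nearly
achieves its full growth rate in passing from one short interval to
another. Third, we follow a chain of such intervals, starting on an event
where $u$ is large. We pass from each link to the next by means of a
quadratic variation, so that values of the opposite sign elsewhere cannot
cancel the growth.

The results are stated in \S\ref{sec:main}. The estimates that they
require are in \S\ref{sec:apriori}, and the proofs are completed in
\S\ref{sec:proofs}. Appendix \ref{sec:kernel} constructs the fundamental
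solution of the linear equation.

\section{Main results}\label{sec:main}

For $\lambda\ge0$, let $Z^\lambda$ solve \eqref{heat} with
$\sigma(z)=\lambda z$ and $u_0\equiv1$. Define
\begin{equation}\label{Gamma}
 \Gamma_\lambda(p):=\lim_{t\to\infty}\frac1t
 \ln\E\left(Z^\lambda(t,0)^p\right)\qquad(p\ge1).
\end{equation}
The limit exists in $[0,\infty)$ by subadditivity; see \eqref{fekete}.
Let $\eta$ and $\bar\eta$ denote the essential infimum and the essential
supremum of $u_0$.

\begin{theorem}\label{th:main}
For every real $p>1$,
\begin{equation}\label{UB}
 \limsup_{t\to\infty}\frac1t\ln\sup_{x\in\R}\E(|u(t,x)|^p)\le\Gamma_Q(p).
\end{equation}
If $\eta>0$ and $\sigma$ has no zero in $[\eta,\infty)$, then also
\begin{equation}\label{LB}
 \liminf_{t\to\infty}\frac1t\ln\inf_{x\in\R}\E(|u(t,x)|^p)\ge\Gamma_q(p).
\end{equation}
If in addition $|\sigma(z)/z|\to\lambda$ as $|z|\to\infty$, then
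$\lgam(p)=\bar\gamma(p)=\Gamma_\lambda(p)$.
\end{theorem}

The next proposition turns this into explicit bounds. Its second part
uses hypercontractivity in the manner of L\^e \cite{Le} and Huang, L\^e
and Nualart \cite{HLN}.

\begin{proposition}\label{pr:Gamma}
Let $p>1$.
\begin{enumerate}
\item The function $\lambda\mapsto\Gamma_\lambda(p)$ is continuous on
 $[0,\infty)$.
\item The number
 $\frac p2\Upsilon^{-1}\left(1/((p-1)\lambda^2)\right)$ is an upper bound
 for $\Gamma_\lambda(p)$ if $p\ge2$, and a lower bound if $p\le2$.
\item If $\lambda>0$, then $\Gamma_\lambda(p)/p\to\infty$ as $p\to\infty$.
\end{enumerate}
\end{proposition}

\begin{corollary}\label{cor:explicit}
For all real $p\ge2$,
\begin{equation}\label{UB2}
 \bar\gamma(p)\le\frac p2\,\Upsilon^{-1}\left(\frac1{(p-1)Q^2}\right).
\end{equation}
Suppose that $q>0$, $\eta>0$, and $\sigma$ has no zero in $[\eta,\infty)$.
Then
\begin{equation}\label{LB2}
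 \lgam(p)\ge\frac p2\,\Upsilon^{-1}\left(\frac1{(p-1)q^2}\right)
 \qquad(1<p\le2),
\end{equation}
and $\lgam(p)/p\to\infty$ as $p\to\infty$. If moreover $\bar X$ is
recurrent, then $\lgam(p)>0$ for all $p>1$, and $u$ is fully
intermittent: $\bar\gamma(p)/p$ is strictly increasing on $[1,\infty)$.
\end{corollary}

\begin{remark}
This corollary contains (a)--(c) of the Introduction. Indeed,
$q_0\le q\le Q\le\lip_\sigma$. Also $p-1\le z_p^2$, because $p-1$ is the
mean square of the zeros of $\mathit{He}_p$; in fact $z_p^2\sim4p$.
Finally, the zero set of $\sigma$ is bounded when $q>0$.\qed
\end{remark}

Some condition on the zeros of $\sigma$ is needed, and we can identify
the exact one. Call $u_0$ \emph{trapped} if there are zeros $a_-,a_+$ of
$\sigma$, possibly equal, with $a_-\le\eta\le\bar\eta\le a_+$.

\begin{theorem}\label{th:general}
If $u_0$ is trapped, then $a_-\le u(t,x)\le a_+$ a.s.\ for all $t>0$ and
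$x\in\R$. If $u_0$ is not trapped, $p>1$, and $\Gamma_q(p)>0$, then
\begin{equation}\label{LB3}
 \liminf_{t\to\infty}\frac1t\ln\sup_{x\in\R}\E(|u(t,x)|^p)\ge\Gamma_q(p).
\end{equation}
If $X$ is also symmetric, then $\lgam(p)\ge\Gamma_q(p)$ at every $x\in\R$.
\end{theorem}

Thus, for every $\sL$ and every $\sigma$ with $q>0$, either $u$ is bounded
by a constant, or its high moments grow exponentially somewhere in space.

For the Laplacian the answer is explicit. Ghosal and Lin
\cite[Theorem 1.1]{GL} proved that the limit in \eqref{Gamma} equals
$(p^3-p)/24$ for all $p>0$ when $\sL=\frac12\partial_{xx}$ and
$\lambda=1$. We use their theorem only in the following corollary.

\begin{corollary}\label{cor:laplace}
Let $\sL=\kappa\partial_{xx}$ with $\kappa>0$. Suppose that
$|\sigma(z)/z|\to\lambda>0$ as $|z|\to\infty$, and that $u_0$ is not
trapped. Put $\mu:=\lambda^4/(48\kappa)$. Then, for all $x\in\R$,
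\begin{align}
 \lim_{t\to\infty}\frac1t\ln\E(|u(t,x)|^p)&=\mu\,p(p^2-1)
  &&\text{for all real $p>1$},\label{exact}\\
 \lim_{t\to\infty}\frac1t\ln\P\left\{|u(t,x)|\ge e^{st}\right\}
  &=-2\mu\left(\frac{s+\mu}{3\mu}\right)^{3/2}
  &&\text{for all $s>2\mu$}.\label{tail}
\end{align}
\end{corollary}

\begin{example}
The corollary applies, with $\lambda=1$, in each of these cases:
$\sigma(z)=1+|z|$ and $u_0$ is arbitrary; $\sigma(z)=z^3/(1+z^2)$ and
$u_0$ is not a.e.\ zero; $\sigma(z)=(|z|-1)_+$ and $u_0>1$ on a set of
positive measure. In the last two cases $q_0=0$, and $u_0$ may have
compact support.\qed
\end{example}

\begin{remark}\label{rem:onesided}
Suppose $\sigma(a)=0$ for some $a\le\eta$, as happens when $\sigma(0)=0$
and $u_0\ge0$. Then $u\ge a$ by Proposition \ref{pr:upper} below, so $u$
is unchanged if we redefine $\sigma(a-z):=\sigma(a+z)$ for $z>0$. In this
case all of our results hold with the limits in \eqref{qQ} taken as
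$z\to+\infty$ only.\qed
\end{remark}

Our last result shows that a single equation can attain both bounds of
Theorem \ref{th:main}.

\begin{theorem}\label{th:sharp}
Let $0<q<Q<\infty$ and $u_0\equiv1$. There is a Lipschitz function
$\sigma$ that satisfies \eqref{qQ} and vanishes only at the origin, such
that $\lgam(p)=\Gamma_q(p)$ and $\bar\gamma(p)=\Gamma_Q(p)$ for all $p>1$.
\end{theorem}

When $\bar X$ is recurrent,
$\Gamma_q(2)=\Upsilon^{-1}(q^{-2})<\Upsilon^{-1}(Q^{-2})=\Gamma_Q(2)$. So
the Liapounov exponents of \eqref{heat} need not exist as limits.

\section{A priori bounds}\label{sec:apriori}

We write $\|\cdot\|_p$ for the norm of $L^p(\P)$, and $\langle f,\psi\rangle$
for the integral of $f$ against a function or measure $\psi$. For a
function $\psi$, let $\psi_x:=\psi(\cdot-x)$.

By \eqref{Ups}, $e^{-t\Psi}$ is integrable for $t>0$. Hence $X_t$ has a
bounded density $p_t$, and $p_t(x)$ is continuous on $(0,\infty)\times\R$.
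Set $\sP_tf(x):=\int p_t(y-x)f(y)\,\d y$ and
$\sP_t^*\psi(y):=\int p_t(y-x)\psi(x)\,\d x$. By Plancherel's theorem,
$g(t):=\|p_t\|_{L^2(\R)}^2$ is nonincreasing and has Laplace transform
$\Upsilon$.

We will enlarge the probability space. Therefore a white noise, or a
vector of independent white noises, is always understood relative to a
filtration $\{\sF_t\}$: it is adapted, and its increments after time $t$
are independent of $\sF_t$. For predictable $H$, define the Walsh
integral \cite{Walsh}
\[
 \sI_s(H,w)(t,x):=\int_{(s,t]\times\R}p_{t-r}(y-x)H(r,y)\,w(\d r\,\d y).
\]
If $H$ and $w$ are vectors, we sum over their coordinates. Equation
\eqref{heat} means that $u(t)=\sP_tu_0+\sI_0(\sigma(u),w)(t)$.

Suppose $V(t)=\sP_tu_0+\sI_0(H,w)(t)$, where the second moments of $H$ are
bounded on every strip $[0,T]\times\R$. The stochastic Fubini theorem
gives $V(t)=\sP_{t-s}V(s)+\sI_s(H,w)(t)$ for $s<t$. It also gives, for
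$\psi\in L^1(\R)$,
\begin{equation}\label{restart}
 \langle V(t),\psi\rangle=\langle\sP_{t-s}V(s),\psi\rangle
 +\int_{(s,t]\times\R}\sP^*_{t-r}\psi(y)H(r,y)\,w(\d r\,\d y).
\end{equation}

Our first lemma is the contraction estimate of \cite[\S3]{FK}.

\begin{lemma}\label{lem:stab}
For $\ell\ge2$ and $L\ge0$ there is $\beta=\beta(\ell,L,\Upsilon)>0$ with
the following property. Let $D=\sI_s(H,w)$. Suppose that on
$[s,T]\times\R$ the norms $\|D(t,x)\|_\ell$ are bounded and
$\|H(t,x)\|_\ell\le L\|D(t,x)\|_\ell+b$. Then
$\|D(t,x)\|_\ell\le be^{\beta(t-s)}$ on that strip.
\end{lemma}

\begin{proof}
Let $N(H)$ be the supremum of $e^{-\beta(t-s)}\|H(t,x)\|_\ell$ over the
strip. The Burkholder--Davis--Gundy and Minkowski inequalities give
$N(D)\le C_\ell\Upsilon(2\beta)^{1/2}N(H)$. Choose $\beta$ so that
$C_\ell\Upsilon(2\beta)^{1/2}\le1/(L+1)$. Then $(L+1)N(D)\le LN(D)+b$.
\end{proof}

The same estimate makes Picard iteration converge for every equation
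below. It also shows that all moments of the solutions are bounded on
strips when the initial data have bounded moments.

Now fix $\lambda\ge0$ and $p>1$. Let $f$ be
$\sF_s\otimes\mathcal B(\R)$-measurable with $\sup_y\|f(y)\|_2<\infty$.
Define $Z_{s,t}f$, for $t\ge s$, as the solution of
\[
 Z_{s,t}f=\sP_{t-s}f+\sI_s(\lambda Z_{s,\cdot}f,w)(t).
\]
By uniqueness, $Z_{s,t}$ is linear, $Z_{r,t}=Z_{s,t}Z_{r,s}$ for
$r\le s\le t$, and the law of this family is invariant under space-time
shifts. The following fact is familiar for the Laplacian. We prove it in
Appendix \ref{sec:kernel}.

\begin{lemma}\label{lem:kernel}
For $s<t$ there is a jointly measurable random kernel $K_{s,t}(x,y)\ge0$
that depends only on the noise in $(s,t]\times\R$ and has mean
$p_{t-s}(y-x)$ for a.e.\ $y$, such that
$Z_{s,t}f(x)=\int K_{s,t}(x,y)f(y)\,\d y$ a.s., for each $x$ and each $f$
as above.
\end{lemma}

Let $m(t):=\|Z_{0,t}1(0)\|_p=\|Z^\lambda(t,0)\|_p$. The kernel $K_{s,t}$ is
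independent of $\sF_s$. We condition on it and use Minkowski's inequality
to obtain
\begin{equation}\label{mink}
 \|Z_{s,t}f(x)\|_p\le m(t-s)\sup_y\|f(y)\|_p.
\end{equation}
The choice $f=Z_{0,s}1$ shows that $m$ is submultiplicative. Since this $f$
has mean one, Jensen's inequality shows that $m$ is nondecreasing. Hence
the limit \eqref{Gamma} exists, and
\begin{equation}\label{fekete}
 \Gamma_\lambda(p)=\inf_{t>0}\frac pt\ln m(t)\ge0.
\end{equation}
Also $\Gamma_\lambda(1)=0$, and $\Gamma_\lambda$ is convex by H\"older's
inequality.

Replacing $X_t$ by $X_t-ct$ replaces $u(t,x)$ by $u(t,x-ct)$, in law. This
affects neither $\Upsilon$ nor $\Gamma_\lambda$, nor any supremum or infimum
of moments over $x$. So we may assume from now on that $p_1(0)>0$. If $X$
is symmetric this holds already, and we make no change. Fix
$\delta\in(0,1/2)$ and $c_0>0$ such that
\begin{equation}\label{c0}
 p_t(x)\ge c_0\qquad\text{whenever $|t-1|\le\delta$ and $|x|\le2\delta$}.
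\end{equation}
Let $I:=[-\delta/2,\delta/2)$. For $k\in\Z$, let $\chi_k$ be the indicator
of $k\delta+I$, and define
\[
 a_t(k):=\E\left(\langle Z_{0,t}\chi_k,\chi_0\rangle^p\right),\qquad
 \Lambda:=\limsup_{t\to\infty}\frac1t\ln\sup_{k\in\Z}a_t(k).
\]
The next lemma says that one pair of intervals carries the full growth
rate. Supermultiplicativity arguments like its first step appear in
\cite{BCL,BCCK}. Here no heat kernel bound is available beyond \eqref{c0}.

\begin{lemma}\label{lem:local}
For every $T>0$,
\begin{equation}\label{local1}
 \frac1{T+1}\ln\Big(c_0^p\sum_{k\in\Z}a_T(k)\Big)\le\Lambda\le\Gamma_\lambda(p).
\end{equation}
If $\Gamma_\lambda(p)>0$, then $\Lambda=\Gamma_\lambda(p)$. If $X$ is
symmetric, then $\Lambda=\limsup_{t\to\infty}t^{-1}\ln a_t(0)$.
\end{lemma}

\begin{proof}
\emph{Step 1.} Since $a_t(k)\le\delta^pm(t)^p$, we have
$\Lambda\le\Gamma_\lambda(p)$. Next write
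$Z_{0,s+1+t}=Z_{s+1,s+1+t}Z_{s,s+1}Z_{0,s}$. Integrating out the noise in
$(s,s+1]$ replaces the middle factor by $\sP_1$. By \eqref{c0},
$\sP_1f\ge c_0\sum_j\langle f,\chi_j\rangle\chi_j$ for $f\ge0$. So the
resulting conditional expectation of
$\langle Z_{0,s+1+t}\chi_k,\chi_0\rangle$ is at least
\[
 c_0\sum_j\langle Z_{s+1,s+1+t}\chi_j,\chi_0\rangle\,
 \langle Z_{0,s}\chi_k,\chi_j\rangle.
\]
Jensen's inequality, the bound $(\sum x_j)^p\ge\sum x_j^p$ for $x_j\ge0$,
and independence give
\begin{equation}\label{super}
 a_{s+1+t}(k)\ge c_0^p\sum_ja_t(j)a_s(k-j).
\end{equation}
Iterate this, keeping only steps of size at most $N$. We find that
\[
 (2nN+1)\sup_ka_{n(T+1)-1}(k)\ge
 c_0^{p(n-1)}\Big(\sum_{|k|\le N}a_T(k)\Big)^n.
\]
Let $n\to\infty$ and then $N\to\infty$ to obtain \eqref{local1}. If $X$ is
symmetric, then $a_t(k)=a_t(-k)$, and \eqref{super} gives
$a_{2t+1}(0)\ge c_0^p\sup_ka_t(k)^2$. This proves the last assertion.

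\emph{Step 2.} Let $\tilde m(t):=\|\langle Z_{0,t}1,\chi_0\rangle\|_p$. We
claim that $m\le C\tilde m$ for a constant $C$. Put
\[
 R_N(y):=\Big(K_{t,t+1}(0,y)-N\sum_{|k|\le N}\chi_k(y)\Big)_+.
\]
The law of $\int R_N$ does not depend on $t$. By dominated convergence we
can fix $N$ with $\|\int R_N\|_p\le1/2$. Now
\[
 Z_{0,t+1}1(0)\le N\sum_{|k|\le N}\langle Z_{0,t}1,\chi_k\rangle
 +\langle Z_{0,t}1,R_N\rangle,
\]
and $R_N$ is independent of $Z_{0,t}1$. Therefore
$m(t)\le m(t+1)\le N(2N+1)\tilde m(t)+\frac12m(t)$, and the claim follows.

\emph{Step 3.} The stationary centered field $\zeta:=Z_{0,1}1-1$ has
covariance
\[
 \rho(y)=\lambda^2\int_0^1\E\left(Z^\lambda(r,0)^2\right)
 \int p_{1-r}(z)p_{1-r}(z-y)\,\d z\,\d r.
\]
The inner integral is at most $g(1-r)$ and vanishes as $|y|\to\infty$.
Hence $\rho(y)\to0$ as well. For $\psi\ge0$ put
$\psi^*:=\sup_k\langle\chi_k,\psi\rangle$. If $\int\psi=1$, then for all
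$L>0$,
\[
 \|\langle\zeta,\psi\rangle\|_2^2\le\sup_{|y|>L}\rho(y)
 +\rho(0)\Big(\frac{2L}\delta+2\Big)\psi^*,\qquad
 \|\langle\zeta,\psi\rangle\|_{2p}\le\|\zeta(0)\|_{2p}.
\]
Thus $\|\langle\zeta,\psi\rangle\|_p$ is bounded, and by H\"older's
inequality it tends to zero uniformly as $\psi^*\to0$. By homogeneity,
for each $\epsilon>0$ there is $C_\epsilon$ such that
\begin{equation}\label{spread}
 \|\langle\zeta,\psi\rangle\|_p\le\epsilon\int\psi+C_\epsilon\psi^*
 \qquad\text{for all integrable $\psi\ge0$}.
\end{equation}

Let $Y(y):=\int_IK_{1,t+1}(x,y)\,\d x$. This is independent of $\zeta$, and
$\langle Z_{0,t+1}1,\chi_0\rangle=\langle1+\zeta,Y\rangle$. Moreover
$\|\int Y\|_p=\tilde m(t)$ and $\|Y^*\|_p^p\le\sum_ka_t(k)$. We apply
\eqref{spread} conditionally on $Y$, and then \eqref{local1}, to get
\[
 \tilde m(t+1)\le(1+\epsilon)\tilde m(t)
 +C_\epsilon c_0^{-1}e^{\Lambda(t+1)/p}.
\]
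Together with Step 2, this yields
$\Gamma_\lambda(p)\le\max\{p\ln(1+\epsilon),\Lambda\}$. Let
$\epsilon\downarrow0$ to finish.
\end{proof}

The following two standard facts will serve in place of a comparison
theorem. The second is a basic identity of filtering theory.

\begin{lemma}\label{lem:filter}
Let $W=(w_1,\dots,w_n)$ be a vector of independent white noises.
\begin{enumerate}
\item If $O(t,x)$ is a predictable matrix with orthonormal rows, then
 $O\,\d W$ is a vector of independent white noises.
\item Let $\{\sG_t\}$ be the filtration of $w_1$, and $\sG:=\sG_\infty$.
 Suppose $H$ is predictable and $\E\iint H^2<\infty$. Let $\hat H$ be a
 $\{\sG_t\}$-predictable version of $\E(H(t,x)\mid\sG)$. Then
 \[
  \E\Big(\int H\,\d w_1\,\Big|\,\sG\Big)=\int\hat H\,\d w_1,\qquad
  \E\Big(\int H\,\d w_j\,\Big|\,\sG\Big)=0\quad(j\ne1).
 \]
\end{enumerate}
\end{lemma}

\begin{proof}
For sets $A,A'$ of finite measure, the coordinates of
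$\int_{(0,t]\times A}O\,\d W$ and $\int_{(0,t]\times A'}O\,\d W$ are
continuous martingales with brackets $\1_{\{i=j\}}t|A\cap A'|$. L\'evy's
characterization gives Part 1.

The increments of $w_1$ after time $t$ are independent of $\sF_t$. So
$\E(H(t,x)\mid\sG)=\E(H(t,x)\mid\sG_t)$, and $\hat H$ is the predictable
projection of $H$. Every $F\in L^2(\sG)$ has the form $\E F+\int G\,\d w_1$
with $G$ predictable for $\{\sG_t\}$. Multiply each proposed identity by
$F$ and take expectations. The two sides then agree by the It\^o isometry.
\end{proof}

Finally, we show that local averages of $u$ can be large at time one. We
test against a stochastic exponential; a related test is used for the
linear equation in \cite{CDOT,BCCK}.

\begin{lemma}\label{lem:seed}
Suppose $|\sigma(z)|\ge c(z-a)_+$ for all $z$, where $c>0$ and $a\in\R$.
Let $\psi\ge0$ be integrable, and set
\[
 J(x):=\int_0^1\!\!\int\left(\sP^*_{1-s}\psi_x(y)\right)^2
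 \left(\sP_su_0(y)-a\right)_+\d y\,\d s.
\]
Then for all $M,j>0$, the probability
$\P\{\langle u(1),\psi_x\rangle\ge M\}$ is bounded away from zero on
$\{x:J(x)\ge j\}$.
\end{lemma}

\begin{proof}
Let $h(s,y):=\sP^*_{1-s}\psi_x(y)$. Its norm $\|h\|$ in
$L^2((0,1)\times\R)$ is finite and does not depend on $x$. Let
$\varsigma(s,y)\in\{-1,1\}$ be the sign of $\sigma(u(s,y))$, taken to be $1$
at zero. For $\theta>0$, let $\sE_t$ be the stochastic exponential of
$\theta\int_{(0,t]\times\R}\varsigma h\,\d w$. Then $\E\sE_t=1$,
$\E(\sE_1^2)=\exp(\theta^2\|h\|^2)$, and
$\sE_t=1+\theta\int_{(0,t]\times\R}\sE\varsigma h\,\d w$.

Put $F(s,y):=\E(\sE_s|\sigma(u(s,y))|)\ge0$. By the It\^o isometry,
\[
 \E(\sE_tu(t,z))=\sP_tu_0(z)
 +\theta\int_0^t\!\!\int p_{t-s}(y-z)h(s,y)F(s,y)\,\d y\,\d s
 \ge\sP_tu_0(z).
\]
Hence $F(s,y)\ge c(\sP_su_0(y)-a)_+$. Let $S:=\langle u(1),\psi_x\rangle$.
By \eqref{restart} and the isometry,
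\[
 \E(\sE_1S)=\langle\sP_1u_0,\psi_x\rangle+\theta\iint h^2F
 \ge-\sup|u_0|\int\psi+c\theta J(x).
\]
Choose $\theta$ so that this is at least $M+1$ whenever $J(x)\ge j$. For
such $x$,
\[
 1\le\E(\sE_1S;\,S\ge M)\le\|\sE_1\|_2\,\|S\|_4\,\P\{S\ge M\}^{1/4}.
\]
The two norms are bounded uniformly in $x$.
\end{proof}

\section{Proofs of the main results}\label{sec:proofs}

\begin{proof}[Proof of Proposition \ref{pr:Gamma}]
Apply Lemma \ref{lem:stab} to the difference of two linear solutions with
different couplings. It shows that $m(t)$ and $a_t(k)$ are continuous in
$\lambda$. So $\Gamma_\lambda(p)$ is upper semicontinuous in $\lambda$, by
\eqref{fekete}. It is lower semicontinuous because Lemma \ref{lem:local}
gives
\begin{equation}\label{supform}
 \Gamma_\lambda(p)=\sup_{T>0}\,\sup_{k\in\Z}\,
 \frac{\ln_+(c_0^pa_T(k))}{T+1},\qquad\ln_+:=\max(\ln,0).
\end{equation}

The isometry and a Laplace transform give, as in \cite{FK},
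\[
 \int_0^\infty e^{-\beta t}\E\left(Z^\lambda(t,0)^2\right)\d t
 =\frac1\beta\sum_{n\ge0}\left(\lambda^2\Upsilon(\beta)\right)^n.
\]
Hence $\Gamma_\lambda(2)=\Upsilon^{-1}(\lambda^{-2})$. Let $T_\varrho$
multiply the $n$th Wiener chaos by $\varrho^n$. Nelson's theorem
\cite[Theorem 1.4.1]{Nualart} states that
$\|T_\varrho F\|_{p_2}\le\|F\|_{p_1}$ if $1<p_1\le p_2$ and
$\varrho^2=(p_1-1)/(p_2-1)$. The expansion \eqref{chaos} shows that
$T_\varrho Z^\lambda(t,0)=Z^{\varrho\lambda}(t,0)$. Therefore
$\|Z^{\lambda\sqrt{p-1}}(t,0)\|_2$ is at least $m(t)$ when $p\ge2$, and at
most $m(t)$ when $p\le2$. This proves Part 2.

By \eqref{supform}, $\Gamma_\lambda(p)/p\ge\frac12\ln(c_0\|S\|_p)$, where
$S:=\langle Z_{0,1}\chi_0,\chi_0\rangle$. Use Lemma \ref{lem:seed} with
$\sigma(z)=\lambda z$, $a=0$ and $u_0=\psi=\chi_0$. Here $J(0)>0$, because
$\langle\sP_s\chi_0,\sP^*_{1-s}\chi_0\rangle=\langle\sP_1\chi_0,\chi_0\rangle>0$.
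So $S$ is unbounded, $\|S\|_p\to\infty$, and Part 3 follows.
\end{proof}

We obtain the upper bound by writing $u$ as a conditional expectation of
the solution to an affine equation.

\begin{proposition}\label{pr:upper}
If $\sigma(z)^2\le\lambda^2z^2+b^2$ for all $z$, where $\lambda,b\ge0$, then
\begin{equation}\label{upperfinite}
 \sup_x\|u(t,x)\|_p\le C(1+t)\|Z^\lambda(t,0)\|_p\qquad(t>0),
\end{equation}
with $C$ independent of $t$. Furthermore, if $\sigma(a)=0$ and $u_0\ge a$
a.e., then $u(t,x)\ge a$ a.s.\ for all $t>0$ and $x\in\R$. The same is true
with both of these inequalities reversed.
\end{proposition}

\begin{proof}
With $0/0:=0$, define the column vector
\[
 \alpha=(\alpha_1,\alpha_2)^\top:=
 \frac{\sigma(u)}{\lambda^2u^2+b^2}\,(\lambda u,b)^\top.
\]
It is predictable for the filtration of $w$. Also $|\alpha|\le1$ and
$\lambda\alpha_1u+b\alpha_2=\sigma(u)$. Let $W'$ be a pair of new
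independent white noises, and set
\[
 (\d w_1,\d w_2)^\top:=\alpha\,\d w
 +(\mathrm{Id}-\alpha\alpha^\top)^{1/2}\,\d W'.
\]
By Lemma \ref{lem:filter}, $w_1$ and $w_2$ are independent white noises.
Let $v$ solve
\[
 v(t)=\sP_tu_0+\sI_0(\lambda v,w_1)(t)+\sI_0(b,w_2)(t).
\]
Rewrite the integrals in terms of $w$ and $W'$, and condition on $w$. By
Lemma \ref{lem:filter}, $\hat v:=\E(v\mid w)$ solves
\[
 \hat v(t)=\sP_tu_0+\sI_0(\lambda\alpha_1\hat v+b\alpha_2,w)(t).
\]
So does $u$. Lemma \ref{lem:stab}, applied to the difference, gives
\begin{equation}\label{condexp}
 u(t,x)=\E(v(t,x)\mid w).
\end{equation}

Let the operators $Z_{s,t}$ be driven by $w_1$. Put $N:=\lceil t\rceil$,
$t_n:=nt/N$, and $D_n:=v(t_n)-Z_{t_{n-1},t_n}v(t_{n-1})$. The field
$D(r):=v(r)-Z_{t_{n-1},r}v(t_{n-1})$ satisfies
$D=\sI_{t_{n-1}}((\lambda D,b),(w_1,w_2))$. By Lemma \ref{lem:stab} with
$\ell=\max(p,2)$, we have $\|D_n(y)\|_p\le be^\beta$. Since
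\[
 v(t)=Z_{0,t}u_0+\sum_{n=1}^NZ_{t_n,t}D_n,
\]
\eqref{mink} yields $\|v(t,x)\|_p\le(\sup|u_0|+Nbe^\beta)m(t)$. Now
\eqref{condexp} implies \eqref{upperfinite}.

For the remaining assertions, apply \eqref{condexp} to $u-a$, with
$\lambda=\lip_\sigma$ and $b=0$. Then $v(t)=Z_{0,t}(u_0-a)$, and $Z_{0,t}$
preserves signs by Lemma \ref{lem:kernel}.
\end{proof}

All of our lower bounds follow from the next proposition. Define
\[
 B:=(0,\delta]\times[-\delta,\delta],\qquad
 \phi(y):=\frac1{|B|}\int_Bp_r(y-z)\,\d r\,\d z.
\]
Then $\phi$ is a probability density, and $\phi\ge c_1\chi_0$ with
$c_1:=|B|^{-1}\int_0^\delta\P\{|X_r|\le\delta/2\}\,\d r>0$.

\begin{proposition}\label{pr:lower}
Let $p>1$, $0<\gamma<\Gamma_q(p)$, and $L>0$. There are constants
$M,c,t_*>0$ and a nonrandom function $d:[t_*,\infty)\to\R$ such that
\[
 \E(|u(t,x)|^p)\ge c\,e^{\gamma t}\,
 \P\left\{|\langle u(1),\phi_{x_0}\rangle|\ge M\right\}
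\]
for all $t\ge t_*$ and all $x,x_0\in\R$ with $|x-x_0-d(t)|\le L$. If $X$ is
symmetric, we can take $d\equiv0$.
\end{proposition}

\begin{proof}
\emph{Step 1: Linearization.} By continuity there is $\lambda\in(0,q)$
with $\Gamma_\lambda(p)>\gamma$. Choose $b>0$ such that
$|\sigma(z)|\ge\lambda|z|-b$ for all $z$. The function
$\tau(z):=\mathrm{sgn}(z)\min(|\sigma(z)|,\lambda|z|)$ satisfies
$|\tau|\le|\sigma|$ and $|\tau(z)-\lambda z|\le b$. Let $\alpha(t,x):=1$ for
$t\le1$, and $\alpha:=\tau(u)/\sigma(u)$ for $t>1$, with $0/0:=0$. Take a
new independent white noise $w'$, and define
\[
 \d w_1:=\alpha\,\d w+\sqrt{1-\alpha^2}\,\d w',\qquad
 \d w_2:=\sqrt{1-\alpha^2}\,\d w-\alpha\,\d w'.
\]
These are independent white noises, and
$\d w=\alpha\,\d w_1+\sqrt{1-\alpha^2}\,\d w_2$. Let $U:=\E(u\mid w_1)$ and
$H:=\E(\alpha\sigma(u)\mid w_1)$. Lemma \ref{lem:filter} gives
\begin{equation}\label{U}
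 U(t)=\sP_tu_0+\sI_0(H,w_1)(t),\qquad
 |H-\lambda U|\le b\quad\text{after time one}.
\end{equation}
Clearly $\|U(t,x)\|_p\le\|u(t,x)\|_p$. Also $U(1)=u(1)$, since $w_1=w$ up to
time one. In the rest of the proof, $Z_{s,t}$ and $K_{s,t}$ have coupling
$\lambda$ and are driven by $w_1$.

\emph{Step 2: One link of the chain.} Let $F\in\sF_1$ have positive
probability, and let $\|\cdot\|_F$ denote the norm of
$L^p(\P(\cdot\mid F))$. After time one, $w_1$ is still a white noise under
$\P(\cdot\mid F)$. Put $A(t,x):=\langle U(t),\phi_x\rangle$. We claim that
\begin{equation}\label{link}
 \|\langle U(t+1+r),\nu\rangle\|_F\ge
 c_2\,\|\langle Z_{0,r}\1_{x+I},\nu\rangle\|_p\,
 \big(\lambda\|A(t,x)\|_F-b\big)_+-be^{\beta r}
\end{equation}
for all $t\ge1$, $r>0$, $x\in\R$, and probability measures $\nu$. The
constants $c_2,\beta>0$ do not depend on these, nor on $F$.

First let $\psi\ge0$ be nonrandom and integrable. By \eqref{restart},
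$\langle U(t+1),\psi\rangle$ is the final value of a continuous martingale
on $[t,t+1]$ with quadratic variation
\[
 V:=\int_t^{t+1}\!\!\int\left(\sP^*_{t+1-s}\psi(y)\right)^2H(s,y)^2\,\d y\,\d s.
\]
The norm of its increment is at most twice the norm of its final value.
Since $p>1$, Burkholder's inequality gives
$\|\langle U(t+1),\psi\rangle\|_F\ge\epsilon_p\|V^{1/2}\|_F$, where
$\epsilon_p>0$ depends only on $p$.

On the box $(t,x)+B$ we have $\sP^*_{t+1-s}\psi(y)\ge c_0\int_{x+I}\psi$, by
\eqref{c0}. Let $\bar U$ be the average of $U$ over that box. The
Cauchy--Schwarz inequality and \eqref{U} show that
\[
 V^{1/2}\ge c_0|B|^{1/2}\left(\lambda|\bar U|-b\right)_+\int_{x+I}\psi.
\]
By the definition of $\phi$, $\E(\bar U\mid\sF_t)=A(t,x)$. Hence
$\|\bar U\|_F\ge\|A(t,x)\|_F$. With $c_2:=\epsilon_pc_0|B|^{1/2}$, we conclude
that
\begin{equation}\label{nocancel}
 \|\langle U(t+1),\psi\rangle\|_F\ge
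 c_2\big(\lambda\|A(t,x)\|_F-b\big)_+\int_{x+I}\psi.
\end{equation}

Now let $Y(y):=\int K_{t+1,t+1+r}(z,y)\,\nu(\d z)$. This function is
nonnegative, a.s.\ integrable, and independent of $\sF_{t+1}$. Moreover,
$\int_{x+I}Y$ has the law of $\langle Z_{0,r}\1_{x+I},\nu\rangle$. We apply
\eqref{nocancel} conditionally on $Y$. It follows that
\[
 \|\langle Z_{t+1,t+1+r}U(t+1),\nu\rangle\|_F=\|\langle U(t+1),Y\rangle\|_F
\]
is at least the first term on the right of \eqref{link}. Finally,
$D(s):=U(s)-Z_{t+1,s}U(t+1)$ satisfies
$D=\sI_{t+1}(\lambda D+H-\lambda U,w_1)$. Lemma \ref{lem:stab}, used under
$\P(\cdot\mid F)$ with $\ell=\max(p,2)$, gives
$\|D(t+1+r,z)\|_F\le be^{\beta r}$ for all $z$. This proves \eqref{link}.

\emph{Step 3: Iteration.} Since $\Gamma_\lambda(p)>\gamma>0$, Lemma
\ref{lem:local} provides $T>0$ and $k\in\Z$ such that
\[
 \theta:=\lambda c_1c_2\,a_T(k)^{1/p}\ge\max\left(2,e^{\gamma(T+1)/p}\right).
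\]
If $X$ is symmetric, we take $k=0$. Use \eqref{link} with $r=T$ and
$\nu=\phi_{x-k\delta}$. Because $\phi\ge c_1\chi_0$, shift invariance yields
\[
 \|A(t+T+1,x-k\delta)\|_F\ge\theta\|A(t,x)\|_F-C_1,\qquad
 C_1:=\frac{\theta b}\lambda+be^{\beta T}.
\]
Set $M:=C_1+1$ and $F:=\{|\langle u(1),\phi_{x_0}\rangle|\ge M\}$. We may
assume that $\P(F)>0$. Let $t_n:=1+n(T+1)$, $x_n:=x_0-nk\delta$, and
$A_n:=\|A(t_n,x_n)\|_F$. Then $A_0-C_1\ge1$. Since $\theta\ge2$, we also have
$A_{n+1}-C_1\ge\theta(A_n-C_1)$. Therefore $A_n\ge\theta^n$ for all $n$.

\emph{Step 4: The last link.} The set $\{(r,y):p_r(y)>0\}$ is closed under
addition, by continuity and the Chapman--Kolmogorov equation. By
\eqref{c0} it contains $\{|r-n|\le n\delta,\ |y|\le2n\delta\}$ for every
integer $n\ge1$. So there is $r_0>0$ such that $p_r(y)>0$ whenever $r\ge r_0$
and $|y|\le L+\delta$. By compactness, there is $c_3>0$ such that
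$\sP_r\1_I(y)\ge c_3$ for $r\in[r_0,r_0+T+1]$ and $|y|\le L$.

Write a large $t$ as $t_n+1+r$ with $r\in[r_0,r_0+T+1)$, and set
$d(t):=-nk\delta$. If $|x-x_n|\le L$, then
$\|Z_{0,r}\1_{x_n+I}(x)\|_p\ge\sP_r\1_I(x-x_n)\ge c_3$. Use \eqref{link} at
$(t_n,x_n)$, with $\nu$ the point mass at $x$. We obtain
\[
 \|U(t,x)\|_F\ge c_2c_3(\lambda\theta^n-b)-be^{\beta(r_0+T+1)}.
\]
For $t\ge t_*$ the right side is at least $(ce^{\gamma t})^{1/p}$, where
$c,t_*>0$ do not depend on $x$ or $x_0$. Since
$\E(|u(t,x)|^p)\ge\P(F)\|U(t,x)\|_F^p$, the proof is complete.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
Every $\lambda>Q$ satisfies the hypothesis of \eqref{upperfinite} for some
$b$. So the left side of \eqref{UB} is at most $\Gamma_\lambda(p)$. Let
$\lambda\downarrow Q$ and use Proposition \ref{pr:Gamma}.

If $\Gamma_q(p)=0$, then \eqref{LB} holds because $\E u(t,x)\ge\eta>0$.
Otherwise $q>0$. Choose $a<\eta$ such that $\sigma$ has no zero in
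$[a,\infty)$. Then $|\sigma(z)|\ge c(z-a)_+$ for some $c>0$. Take $\psi=\phi$
in Lemma \ref{lem:seed}. Since $\sP_su_0\ge\eta$, we have $\inf J>0$. Hence
$\inf_{x_0}\P\{\langle u(1),\phi_{x_0}\rangle\ge M\}>0$ for every $M$. Apply
Proposition \ref{pr:lower} with $x_0=x-d(t)$, and let
$\gamma\uparrow\Gamma_q(p)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:general}]
The trapped case is contained in Proposition \ref{pr:upper}. Suppose that
$u_0$ is not trapped and $\Gamma_q(p)>0$, so that $q>0$. Replacing $u$ by
$-u$ if necessary, we may assume that $\sigma$ has no zero in
$[\bar\eta,\infty)$. Then $|\sigma(z)|\ge c(z-a)_+$ for some $a<\bar\eta$ and
$c>0$. With $\psi=\phi$,
\[
 \int J(x)\,\d x=\int_0^1\|\sP^*_{1-s}\phi\|^2_{L^2(\R)}
 \int(\sP_su_0(y)-a)_+\,\d y\,\d s.
\]
If this were zero, we would have $\sP_su_0\le a$ a.e.\ along a sequence
$s\downarrow0$. But $\sP_su_0\to u_0$ in the weak-$*$ topology of $L^\infty$,
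so that would force $\bar\eta\le a$. Hence $J(x_0)>0$ for some $x_0$. By
Lemma \ref{lem:seed}, $\P\{\langle u(1),\phi_{x_0}\rangle\ge M\}>0$ for
every $M$.

Proposition \ref{pr:lower} with $x=x_0+d(t)$ now gives \eqref{LB3}. When $X$
is symmetric and $x$ is given, use the proposition with $d\equiv0$ and
$L>|x-x_0|$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:explicit}]
The bounds \eqref{UB2} and \eqref{LB2}, and the divergence of $\lgam(p)/p$,
follow from Theorem \ref{th:main} and Proposition \ref{pr:Gamma}. By the
Chung--Fuchs criterion, $\bar X$ is recurrent exactly when
$\Upsilon(0+)=\infty$; see \cite[\S4]{FK}. In that case the right side of
\eqref{LB2} is positive, and hence $\lgam(p)>0$ for all $p>1$.

For $1<p\le2$, convexity of $\Gamma_Q$ gives
\[
 0\le\bar\gamma(1)\le\frac{\Gamma_Q(p)}p\le\frac{p-1}p\,\Gamma_Q(2).
\]
So $\bar\gamma(1)=0$. The function $\bar\gamma$ is convex, and therefore
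\[
 \bar\gamma(p)\le\frac{p-1}{p'-1}\,\bar\gamma(p')<\frac p{p'}\,\bar\gamma(p')
 \qquad(1\le p<p').\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:laplace}]
Let $Z$ be the Anderson model with generator $\frac12\partial_{xx}$, coupling
one, and initial data one. Then $Z^\lambda(t,x)$ has the law of
$Z(\lambda^4t/(2\kappa),\lambda^2x/(2\kappa))$. So \cite{GL} gives
$\Gamma_\lambda(p)=\mu p(p^2-1)>0$ for $p>1$. Now \eqref{exact} follows from
\eqref{UB} and Theorem \ref{th:general}.

We deduce \eqref{tail} by the usual change of measure. Choose $p>1$ with
$s=\Gamma'_\lambda(p)=\mu(3p^2-1)$. Chebyshev's inequality gives the upper
bound $\Gamma_\lambda(p)-ps=-2\mu p^3$, which is the right side of
\eqref{tail}. Next let $p'>p$ and $s':=\Gamma_\lambda'(p')>s$. Consider the
probability measure with density proportional to $|u(t,x)|^{p'}$. Under
it, $t^{-1}\ln|u(t,x)|\to s'$ in probability, by Chebyshev's inequality and
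\eqref{exact} at orders on either side of $p'$. Thus, for
$0<\epsilon<s'-s$ and large $t$,
\[
 \P\left\{|u(t,x)|\ge e^{st}\right\}\ge
 \tfrac12\,e^{-p'(s'+\epsilon)t}\,\E(|u(t,x)|^{p'}).
\]
Take logarithms and divide by $t$. Then let $t\to\infty$,
$\epsilon\downarrow0$, and $p'\downarrow p$, in that order.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:sharp}]
Since $u_0\equiv1$, the law of $u(t,x)$ does not depend on $x$. Let $\Sigma$
be the class of functions $\sigma(z)=z\,h(\ln_+|z|)$, where
$h:\R_+\to[q,Q]$ is $1$-Lipschitz. Each has $\lip_\sigma\le Q+1$. By Lemma
\ref{lem:stab} applied to $u-1$, the moments of $u$ on a strip are bounded
uniformly over $\Sigma$. If $\sigma,\tilde\sigma\in\Sigma$ agree on $[-R,R]$,
then $|\sigma(z)-\tilde\sigma(z)|\le Qz^2/R$. A second use of Lemma
\ref{lem:stab} shows that their solutions satisfy
\begin{equation}\label{close}
 \|u(t,0)-\tilde u(t,0)\|_\ell\le C(t,\ell)/R\qquad(\ell\ge2).
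\end{equation}

Let $\lambda_n:=q$ for odd $n$, and $\lambda_n:=Q$ for even $n$. Start with
$\sigma_1(z):=qz$ and $R_0:=1$. Suppose that $\sigma_n\in\Sigma$ equals
$\lambda_nz$ for large $|z|$, and let $u^{(n)}$ be its solution. By Theorem
\ref{th:main}, $t^{-1}\ln\|u^{(n)}(t,0)\|_p\to\Gamma_{\lambda_n}(p)/p$ for all
$p>1$. These functions of $p$ are monotone and their limit is continuous,
so the convergence is locally uniform. Choose $t_n\ge n$ at which the error
is at most $1/n$ for all $p\in[1+1/n,n+1]$. Then choose $R_n>R_{n-1}+1$ with
$\sigma_n(R_n)=\lambda_nR_n$ and $C(t_n,n+1)/R_n\le1/2$. Finally, choose
$\sigma_{n+1}\in\Sigma$ that agrees with $\sigma_n$ on $[-R_n,R_n]$ and equals
$\lambda_{n+1}z$ for large $|z|$.

The limit $\sigma:=\lim\sigma_n$ lies in $\Sigma$, satisfies \eqref{qQ}, and
agrees with $\sigma_n$ on $[-R_n,R_n]$. Since $\|u^{(n)}(t_n,0)\|_p\ge1$,
\eqref{close} shows that $\|u(t_n,0)\|_p/\|u^{(n)}(t_n,0)\|_p$ lies in
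$[1/2,3/2]$ for $1<p\le n+1$. Odd $n$ give $\lgam(p)\le\Gamma_q(p)$, and even
$n$ give $\bar\gamma(p)\ge\Gamma_Q(p)$. Theorem \ref{th:main} supplies the
opposite inequalities.
\end{proof}

\appendix
\section{The fundamental solution}\label{sec:kernel}

\begin{proof}[Proof of Lemma \ref{lem:kernel}]
After a time shift we may take $s=0$, with $\sF_0$ arbitrary. Picard
iteration gives the orthogonal series
\begin{equation}\label{chaos}\begin{split}
 Z_{0,t}f(x)=\sP_tf(x)+\sum_{n\ge1}\lambda^n\int
 &p_{t-r_n}(y_n-x)\prod_{i=1}^{n-1}p_{r_{i+1}-r_i}(y_i-y_{i+1})\\
 &\times\sP_{r_1}f(y_1)\,w(\d r_1\,\d y_1)\cdots w(\d r_n\,\d y_n),
\end{split}\end{equation}
where the integrals run over $0<r_1<\dots<r_n<t$ and $\R^n$. Define
$K_{0,t}(x,y)$ by the same series, with $p_r(y-z)$ in place of $\sP_rf(z)$.
The $n$th term has squared norm $\lambda^{2n}g^{*(n+1)}(t)$ in
$L^2(\d y\times\P)$. One of the $n+1$ time increments is at least $t/(n+1)$,
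and $g$ is nonincreasing. Hence, for every $\beta>0$,
\[
 g^{*(n+1)}(t)\le(n+1)\,g\Big(\frac t{n+1}\Big)e^{\beta t}\Upsilon(\beta)^n
 \le\frac{(n+1)^2}t\,e^{\beta t}\Upsilon(\beta)^n\int_0^tg(r)\,\d r.
\]
Taking $\beta$ large, we see that the series converges in
$L^2(\d y\times\P)$. Its sum is continuous in $x$ as an element of that
space, so it has a jointly measurable version. It has the required mean,
and it depends only on the noise in $(0,t]\times\R$. If $f$ vanishes off a
nonrandom bounded interval, the stochastic Fubini theorem gives
$Z_{0,t}f(x)=\int K_{0,t}(x,y)f(y)\,\d y$, term by term.

For positivity we use the mollified Feynman--Kac formula of \cite{BC}. Let
$f\ge0$ be bounded and nonrandom, and let $\varphi_\epsilon$ be the uniform
density on $[-\epsilon,\epsilon]$. Take $X$ independent of the noise, and
let $\E_X$ average over $X$ only. The random variable
\[
 \E_X\left[f(x+X_t)\exp\left(\lambda\int_{(0,t]\times\R}
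 \varphi_\epsilon(y-x-X_{t-r})\,w(\d r\,\d y)
 -\frac{\lambda^2t}{4\epsilon}\right)\right]
\]
is nonnegative. Its chaos kernels are those of \eqref{chaos}, convolved
with $\varphi_\epsilon$ in each space variable. These convolutions are
contractions of $L^2$ that converge strongly to the identity. So the random
variable converges in $L^2(\P)$ to $Z_{0,t}f(x)$ as $\epsilon\downarrow0$, and
the limit is nonnegative. Letting $f$ range over indicators of rational
intervals, we find that $K_{0,t}(x,\cdot)\ge0$ a.e., almost surely. We
replace $K_{0,t}$ by its positive part.

For general $f$, apply the representation to $f\1_{[-N,N]}$ and let
$N\to\infty$. The series \eqref{chaos} converges to $Z_{0,t}f(x)$ in
$L^2(\P)$, by dominated convergence. The integrals against the kernel
converge in $L^1(\P)$, because independence gives
$\E\int K_{0,t}(x,y)|f(y)|\,\d y\le\sup_y\E|f(y)|<\infty$.
\end{proof}

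\end{document}
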